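\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title{Liouville homology cobordisms between distinct Stein fillable contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Liouville homology cobordism is not an antisymmetric relation on the Stein fillable contact structures of a fixed closed $3$-manifold. A single manifold can carry any prescribed finite number of such structures, no two of them contactomorphic, with a Liouville homology cobordism from each one to each of the others.
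\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $(Y_-,\xi_-)$ and $(Y_+,\xi_+)$ be closed connected contact $3$-manifolds. A \emph{Liouville cobordism} from the first to the second is a compact $4$-manifold $X$ with boundary $Y_+\sqcup -Y_-$, together with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and $\lambda$ restricts to a positive contact form for $\xi_\pm$ on $Y_\pm$. It is a \emph{homology cobordism} if both inclusions $Y_\pm\to X$ induce isomorphisms on integral homology. We write
$$(Y_-,\xi_-)\preceq (Y_+,\xi_+)$$
when a Liouville homology cobordism exists. This relation is reflexive and transitive.

Two contact manifolds with exact symplectomorphic symplectizations are related by $\preceq$ in both directions. The \emph{symplectization question} asks whether they must be contactomorphic. Courte \cite{cou} showed that the answer is negative in every odd dimension at least five. In dimension three the question is open.

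Iida has treated the case of two overtwisted structures \cite{i1}, and has obtained positive answers for small Seifert L-spaces, for families of Brieskorn spheres and for further classes \cite{i2}. The symplectic input in \cite{i2} is the pair of Liouville cobordisms, one in each direction, that a symplectomorphism provides. This leads to the antisymmetry problem for $\preceq$: are two tight contact structures on the same $3$-manifold contactomorphic as soon as each precedes the other? A positive answer would settle the symplectization question for all such pairs.

There is evidence on both sides. Stein cobordisms have no $3$-handles, and for homology cobordisms without $3$-handles antisymmetry holds at the level of irreducible smooth manifolds. This was proved by Friedl, Misev and Zentner \cite{fmz} and by Huber \cite{hu}, following Agol \cite{ag}.

On the other hand, Dimitroglou Rizell and Golovko \cite{drg} found Legendrian knots that are Lagrangian concordant in both directions without being isotopic. Their knots are told apart by their smooth types, so their examples do not address contact structures on a fixed manifold.

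We answer the antisymmetry problem in the negative, even for Stein fillable structures.

\begin{theorem}\label{thm: main}
For every $n$ there is a closed connected oriented $3$-manifold $Y$ carrying Stein fillable contact structures $\xi_1,\dots,\xi_n$ with the following properties.
\begin{enumerate}
\item $(Y,\xi_i)\preceq(Y,\xi_j)$ for all $i$ and $j$.
\item For $i\neq j$ there is no contactomorphism from $(Y,\xi_i)$ to $(Y,\xi_j)$, not even one that reverses the coorientation.
\end{enumerate}
\end{theorem}

An invariant of contact manifolds with values in a partially ordered set is \emph{monotone} if it respects $\preceq$. One example is the set of homology groups and intersection forms realized by Liouville fillings. Another is the vanishing or nonvanishing of any contact class that is natural under Liouville cobordisms. By (1), a monotone invariant takes the same value on all the $\xi_i$.

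\begin{corollary}
No collection of monotone invariants classifies the Stein fillable contact structures on every closed $3$-manifold.
\end{corollary}

We do not settle the symplectization question itself. Our cobordisms are not $h$-cobordisms (see Remark~\ref{rem: limits}), so they do not come from symplectomorphisms. The theorem shows that a positive solution must use more than the existence of homology cobordisms in both directions.

The proof has two parts. For the cobordisms we apply the approximation theorem of Dimitroglou Rizell \cite{dr} to a slice knot, as was done in \cite{drg}. The additional observation is that one fixed supply of zigzags can be used again and again, to trade arbitrarily many slice summands for further zigzags. We apply this to connected sums of the kind introduced by Etnyre and Honda \cite{eh2}, which become isotopic only after many stabilizations.

To tell the resulting closed manifolds apart we build a piece of the unit cotangent bundle of the torus into each of them. In a $\Z^2$-cover, large compact subsets then become exteriors of Legendrian connected sums, and we can use the annulus argument of \cite{eh2}. Unwrapping $ST^*T^2$ is a familiar device in the study of $T^3$; see \cite{ka, gh}.

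\subsection{Notation}
Contact structures are positive and cooriented, and Legendrian knots are oriented. We write $S_\pm$ for the two stabilizations and $S=S_+S_-$. The complement of an open standard neighborhood of a Legendrian knot $K$ is denoted by $E(K)$. On $\partial E(K)$ we have the meridian $\mu$ and the contact longitude $\ell$, which is parallel to the two dividing curves. The class $a\ell+b\mu$ has slope $b/a$, so that stabilization lowers the dividing slope.

We use convex surface theory as in \cite{ho1}, and in particular the following facts from that paper.
\begin{enumerate}
\item[(H1)] A solid torus whose convex boundary has two dividing curves, each meeting the meridian once, has a unique tight structure. It is a standard neighborhood of a Legendrian knot.
\item[(H2)] In a tight solid torus with meridian of slope $\infty$ and convex boundary of dividing slope $s$, every boundary parallel convex torus has dividing slope in $(-\infty,s]$.
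\item[(H3)] Suppose that both boundary components of a tight $T^2\times I$ are convex with two dividing curves of the same slope. Then either it is an $I$-invariant layer, or it contains boundary parallel convex tori of every dividing slope.
\end{enumerate}
Adding or removing an invariant collar does not change the contactomorphism type, and we do so without comment.

\section{Construction of the cobordisms}\label{sec: cob}

In this section we associate a closed contact manifold $Y(K)$ with every Legendrian knot $K\subset(S^3,\xi_{std})$, and we construct cobordisms between these manifolds.

Consider the unit cotangent bundle $ST^*T^2$ with its canonical contact structure. Vector fields on the base lift to contact vector fields. Hence the preimage of an embedded curve in the base is a convex surface. It is ruled by the Legendrian fibers, and each fiber meets its dividing set in two points. Fix a closed disk $D\subset T^2$, and let $Q$ be the preimage of $T^2\setminus\operatorname{int}D$. The torus $\partial Q$ is convex, with two dividing curves that meet each fiber once.

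On $\partial E(K)$ let
$$h=2\ell-\mu .$$
This class also meets each dividing curve once. We can therefore form the contact manifold
$$Y(K)=E(K)\cup Q,$$
gluing the fiber to $h$ and the dividing set to the dividing set. We fix this gluing once and for all in the model neighborhood of a Legendrian knot. The contactomorphism type of $Y(K)$ then depends only on the Legendrian isotopy class of $K$. Its diffeomorphism type depends only on the knot type and on $\tb(K)$.

Let $F$ be a Legendrian figure eight knot with $\tb(F)=-3$ and $\rot(F)=0$. This value of $\tb$ is maximal \cite{eh1}. We write $F_k$ for the connected sum of $k$ copies of $F$.

\begin{proposition}\label{prop: cob}
There is an integer $N\geq 0$ with the following property. For every Legendrian knot $L\subset S^3$ and every $m\geq1$, the contact manifolds
$$Y\big(S^N(L\# F_{2m})\big)\qquad\text{and}\qquad Y\big(S^{N+2m}L\big)$$
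are related by $\preceq$ in both directions.
\end{proposition}

\begin{remark}
What matters is that $N$ depends on neither $L$ nor $m$.
\end{remark}

We first check that these manifolds are fillable. By (H1), filling $E(K)$ along $h$ gives a well-defined contact manifold $Y^*(K)$, in which $E(K)$ is the exterior of a Legendrian knot $K^*$ with meridian $h$.

\begin{lemma}\label{lem: stein}
Both $Y^*(K)$ and $Y(K)$ are Stein fillable.
\end{lemma}

\begin{proof}
The manifold $Y^*(K)$ is the result of contact $(-1/2)$-surgery on $K$. This is the same as Legendrian surgery on $K$ and a Legendrian push-off \cite{dg}, so $Y^*(K)$ is Stein fillable.

The disk cotangent bundle of $T^2$ is obtained from a subcritical Stein domain by attaching one $2$-handle, whose core is $D$ and whose cocore is a fiber (cf. \cite{go}). Thus $Q$ is the exterior of the attaching circle $B$, a Legendrian knot in the standard $\#^2(S^1\times S^2)$, and the meridian of $B$ is the fiber of $Q$.

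So $Y(K)$ is obtained by gluing the exteriors of $K^*$ and $B$, meridian to meridian and dividing set to dividing set. This is the Liouville connect sum along the ribbons of the two knots. By \cite{av}, it is the convex end of a Weinstein cobordism whose concave end is $Y^*(K)\sqcup\#^2(S^1\times S^2)$. Hence $Y(K)$ is Stein fillable.
\end{proof}

A \emph{Lagrangian concordance} from $\Lambda_-$ to $\Lambda_+$ is a properly embedded Lagrangian cylinder in the symplectization that agrees with $\R\times\Lambda_\pm$ for $\pm t\gg0$. Our source of concordances is the following result.

\begin{theorem}[Dimitroglou Rizell {\cite[Theorem 1.1]{dr}}]\label{thm: dr}
Let $\Lambda_\pm$ be Legendrian knots in a contact $3$-manifold $V$. Let $C\subset\R\times V$ be a smooth concordance from $\Lambda_-$ to $\Lambda_+$ that is cylindrical at both ends and totally real for a cylindrical almost complex structure. Then for some $k$ there is a Lagrangian concordance in $\R\times V$ from $S^k\Lambda_-$ to $S^k\Lambda_+$.
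\end{theorem}

\begin{lemma}\label{lem: local}
There is an integer $N\geq0$ such that, for every Legendrian knot $L\subset S^3$, there are Lagrangian concordances in both directions between $S^N(L\#F_2)$ and $S^{N+2}L$.
\end{lemma}

\begin{proof}
We first work in $J^1S^1$, with contact form $\alpha_0=dz-p\,d\theta$ and zero section $Z$. The figure eight knot is isotopic to the reverse of its mirror image, so $F_2$ is smoothly slice. Also $\tb(F_2)=-5$ and $\rot(F_2)=0$, which are the invariants of $S^2U$ for the standard Legendrian unknot $U$. Hence $Z\#F_2$ and $S^2Z$ agree outside a Darboux ball and have the same classical invariants. They are joined, in either direction, by a smooth concordance $C$ that is cylindrical at the ends and is a product outside the cylinder over that ball.

Near its ends $C$ is Lagrangian, hence totally real. The algebraic numbers of positive and of negative complex points of $C$ are
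$$\tfrac12\big(\chi(C)+e\pm c\big).$$
Here $e$ is the normal Euler number relative to the contact framings, and $c$ is the Chern number relative to the trivializations given by the Legendrian ends. Up to sign, $e$ and $c$ are the differences of the values of $\tb$ and of $\rot$ at the two ends. Thus both numbers vanish. The complex points can therefore be cancelled by a compactly supported isotopy of $C$ (see \cite{fo}, or the $h$-principle for totally real embeddings \cite{em}).

Theorem~\ref{thm: dr} now gives a Lagrangian concordance in $\R\times J^1S^1$ from $S^k(Z\#F_2)$ to $S^{k+2}Z$, for some $k$. It also gives one from $S^{k'+2}Z$ to $S^{k'}(Z\#F_2)$, for some $k'$. Each projects to a compact subset of $J^1S^1$.

The contactomorphisms $(\theta,p,z)\mapsto(\theta,sp,sz)$ shrink any compact set into an arbitrarily small neighborhood of $Z$. Such a neighborhood embeds as a neighborhood of any Legendrian knot $L'$, and contact embeddings lift to symplectizations. So both concordances exist with $Z$ replaced by $L'$. Put $N=\max(k,k')$, and take $L'=S^{N-k}L$ for the first concordance and $L'=S^{N-k'}L$ for the second.
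\end{proof}

Next we pass from concordances to cobordisms. A construction of this kind appears in \cite{bs}.

\begin{lemma}\label{lem: surgery}
If there is a Lagrangian concordance from $K_-$ to $K_+$ in $\R\times S^3$, then $Y(K_-)\preceq Y(K_+)$.
\end{lemma}

\begin{proof}
Let $\lambda=e^t\alpha_{std}$ and $\lambda_0=e^t\alpha_0$, and let $N_\delta=\{p^2+z^2\leq\delta^2\}\subset J^1S^1$. For small $\delta$, choose strict contact embeddings $\iota_\pm\colon N_\delta\to S^3$ taking $Z$ to $K_\pm$. By the relative Lagrangian neighborhood theorem, after decreasing $\delta$ there is a symplectic embedding
$$\Phi\colon \R\times N_\delta\to\R\times S^3$$
that takes $\R\times Z$ to the concordance and equals $\mathrm{id}\times\iota_\pm$ for $\pm t\gg0$.

The form $\Phi^*\lambda-\lambda_0$ is closed and vanishes at both ends. Since either end carries the first homology, it equals $df$ for a function $f$ that is constant at each end. Extend $f\circ\Phi^{-1}$ to a function $g$ on $\R\times S^3$ that is constant at each end. Then $\lambda'=\lambda-dg$ agrees with $\lambda$ at the ends, and $\Phi^*\lambda'=\lambda_0$.

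Attach $Q$ to the inner boundary of $N_\delta\setminus\operatorname{int}N_{\delta/2}$ by the fixed gluing, and extend $\alpha_0$ to a contact form $\beta$ on the union. For large $T$, remove $\Phi([-T,T]\times \operatorname{int}N_{\delta/2})$ from $[-T,T]\times S^3$ and glue in $[-T,T]\times Q$. The forms $\lambda'$ and $e^t\beta$ agree on the overlap. They make the result a Liouville cobordism from $Y(K_-)$ to $Y(K_+)$.

By Alexander duality, the inclusions of $E(K_\pm)$ into the exterior of the concordance are homology isomorphisms. The Mayer--Vietoris sequence then shows that we have a homology cobordism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: cob}]
Take $N$ from Lemma~\ref{lem: local}. For $0\leq j\leq m$ put
$$K^{(j)}=S^{N+2j}\big(L\#F_{2(m-j)}\big),$$
where $F_0=U$. For $j<m$, apply Lemma~\ref{lem: local} to the knot $S^{2j}(L\#F_{2(m-j-1)})$. Since stabilizations can be moved from one summand to another, it gives Lagrangian concordances in both directions between $K^{(j)}$ and $K^{(j+1)}$. By Lemma~\ref{lem: surgery} and transitivity, $Y(K^{(0)})$ and $Y(K^{(m)})$ are related by $\preceq$ in both directions.
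\end{proof}

\section{Contactomorphism type of the ends}\label{sec: ends}

This section contains the proof of Theorem~\ref{thm: main}. The main step is to show that $Y(K)$ remembers $K$.

\begin{proposition}\label{prop: rigid}
Let $K$ and $K'$ be smoothly nontrivial Legendrian knots in $S^3$. If $Y(K)$ and $Y(K')$ are contactomorphic, then some contactomorphism of $S^3$ takes $K$ onto $K'$. Here contactomorphisms may reverse the coorientation, and the orientations of the knots are disregarded.
\end{proposition}

We begin with the property of $h$ that dictated its choice.

\begin{lemma}\label{lem: collar}
Let $T\subset E(K)$ be a boundary parallel convex torus with two dividing curves, each meeting $h$ once. Then the layer between $T$ and $\partial E(K)$ is $I$-invariant.
\end{lemma}

\begin{proof}
The torus $T$ bounds a tight solid torus in $S^3$ that contains the standard neighborhood of $K$. The boundary of that neighborhood has dividing slope $0$. By (H2), the dividing slope of $T$ lies in $[0,\infty)$.

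A class that meets $h$ once has the form $\pm(\ell+kh)$ with $k\in\Z$. Its slope is $-k/(2k+1)$, which is negative unless $k=0$. So $T$ has dividing slope $0$. By (H2) again, the layer contains no boundary parallel convex torus of slope $\infty$. It is therefore $I$-invariant by (H3).
\end{proof}

Next we describe the cover. The projection $Q\to T^2$ extends to a map $Y(K)\to T^2$ that sends $E(K)$ into $D$. Let $\widetilde Y(K)$ be the pullback of $\R^2\to T^2$, and let $D_v$, for $v\in\Z^2$, be the lifts of $D$. Then $\widetilde Y(K)$ is obtained from $ST^*\R^2$ by replacing the preimage of each $D_v$ with a copy $E_v$ of $E(K)$.

Let $R\subset\R^2$ be a disk that contains at least one $D_v$ and whose boundary misses all of them. Denote the part of $\widetilde Y(K)$ over $R$ by $M_R$. Its boundary is a convex torus with two dividing curves, ruled by the fibers. We keep the name $h$ for the class of the fiber.

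Choose disjoint proper arcs in $R$ that miss the $D_v$ and cut $R$ into disks, each containing exactly one $D_v$. The preimage of these arcs is a union $\mathcal A$ of separating convex annuli, each bounded by two fibers.

Let $\mathcal A'$ be any convex surface that is isotopic to $\mathcal A$ relative to its boundary. By the \emph{pieces} of $\mathcal A'$ we mean the components obtained by cutting $M_R$ along $\mathcal A'$ and rounding edges. Each piece has a single boundary torus, which carries the class $h$.

A piece of $\mathcal A$ is the union of some $E_v$ with the preimage of an annulus around $D_v$. A vector field running across this annulus lifts to a contact vector field, so the preimage is an invariant collar. Thus every piece of $\mathcal A$ is a copy of $E(K)$.

\begin{lemma}\label{lem: twist}
Let $\mathcal A'$ be as above.
\begin{enumerate}
\item The dividing set of each component of $\mathcal A'$ consists of two arcs that join the two boundary circles.
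\item The boundary of each piece has two dividing curves, each meeting $h$ once.
\item No piece contains a boundary parallel convex torus with dividing curves parallel to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fill $M_R$ along $h$ with the tight solid torus of (H1), and call the result $\widehat M$. Each annulus of $\mathcal A$ extends by two meridian disks to a convex sphere with connected dividing set. These spheres exhibit $M_R$ as the exterior of a Legendrian connected sum of copies of $K^*$, as in \cite[Section 3]{eh2}. In particular $\widehat M$ is a contact connected sum of copies of $Y^*(K)$. It is Stein fillable by Lemma~\ref{lem: stein}, and hence tight.

Let $A$ be a component of $\mathcal A'$. Each boundary circle of $A$ meets the dividing set in two points. By Giroux's criterion there is no contractible dividing curve. So if (1) fails, the two dividing arcs are boundary parallel. A core circle of $A$ that misses the dividing set is then nonisolating, and it can be realized as a Legendrian curve of twisting zero. It bounds a disk in $\widehat M$, made of a subannulus of $A$ and a meridian disk. This is an overtwisted disk, a contradiction.

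The boundary of a piece is a cyclic union of annuli in $\mathcal A'$ and in $\partial M_R$, each with two dividing arcs running across. After edge rounding, the dividing set meets a fiber in two points. Since the number of dividing curves is even, (2) follows.

A torus as in (3) can be perturbed to contain a Legendrian curve of class $h$ and twisting zero. An annulus in the piece joins this curve to a fiber in $\partial M_R$. Adding a meridian disk again gives an overtwisted disk in $\widehat M$.
\end{proof}

The proof of the next lemma follows that of \cite[Theorem 3.4]{eh2}. It uses isotopy discretization, due to Colin \cite{col} and Honda \cite{ho2}: two convex surfaces with the same Legendrian boundary that are isotopic relative to the boundary are related by a finite sequence of contact isotopies and bypass attachments.

\begin{lemma}\label{lem: pieces}
Every piece of $\mathcal A'$ is contactomorphic to $E(K)$, by a map that preserves $h$.
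\end{lemma}

\begin{proof}
The statement holds for $\mathcal A$. By isotopy discretization, it suffices to show that it persists when a bypass is attached to one annulus $A$ of a surface for which it holds.

Let $P_1$ be the piece that contains the bypass, and let $P_2$ be the piece on the other side of $A$. The attachment replaces $A$ by an annulus $A'$, and these two pieces by $P_1'\subset P_1$ and $P_2'\supset P_2$. The other pieces do not change.

Push $\partial P_1'$ slightly into the interior of $P_1\cong E(K)$. By Lemma~\ref{lem: twist}(2), it satisfies the hypothesis of Lemma~\ref{lem: collar}. Hence $P_1'\cong P_1$, and the two boundaries have the same dividing slope.

By Lemma~\ref{lem: twist}(1), the dividing set of $A'$ differs from that of $A$ by some number $k$ of Dehn twists along the core. These twists change the class of the dividing curves on $\partial P_1$ by $\pm kh$. So $k=0$.

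It follows that $\partial P_2$ and $\partial P_2'$ have the same dividing slope, and each has two dividing curves. The layer between them is tight. By Lemma~\ref{lem: twist}(3), it contains no boundary parallel convex torus of dividing slope $h$. It is $I$-invariant by (H3), so $P_2'\cong P_2$.
\end{proof}

\begin{remark}
If we had glued the fiber to $\mu$, Lemma~\ref{lem: collar} would fail for stabilized knots. Zigzags from many copies of $E(K)$ could then collect in a single piece.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop: rigid}]
Let $f\colon Y(K)\to Y(K')$ be a contactomorphism. We use primes for the objects associated with $K'$.

The Seifert pieces in the JSJ decomposition of a nontrivial knot exterior are torus knot exteriors, cable spaces and composing spaces \cite{js}. They all have planar base. If one of them contains the boundary, its fiber meets $\mu$ at most once. The class $h$ meets $\mu$ twice. So $Q$ is a JSJ piece of $Y(K)$ and of $Y(K')$, and it is the only Seifert piece whose base has positive genus.

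Thus $f$ is smoothly isotopic to a diffeomorphism $f_0$ with $f_0(Q)=Q$ and $f_0(E(K))=E(K')$. The fiber generates the center of $\pi_1(Q)$, so $f_0$ takes $h$ to $\pm h$.

The cover $\widetilde Y(K)$ corresponds to the kernel of
$$\pi_1\big(Y(K)\big)\longrightarrow H_1\big(Y(K),E(K)\big)\cong\Z^2,$$
and $f_0$ takes this kernel to the corresponding one for $K'$. Hence $f$, $f_0$ and the isotopy between them all lift to the covers. Let $\tilde f$ be the lift of $f$. The lift of $f_0$ takes $E_0$ to some $E'_v$.

The lifted isotopy carries $E'_v$ to $\tilde f(E_0)$ within a compact set. Choose $R$ so large that this set lies in the interior of $M'_R$. By isotopy extension, there is an isotopy $\psi_t$ of $M'_R$, fixed near the boundary, with $\psi_0=\mathrm{id}$ and $\psi_1(E'_v)=\tilde f(E_0)$.

Let $\mathcal A$ be a system of vertical annuli in $M'_R$ as above. The surface $\psi_1(\mathcal A)$ is disjoint from $\tilde f(E_0)$. A small perturbation away from its boundary makes it convex. Let $P$ be the piece that contains $\tilde f(E_0)$. By Lemma~\ref{lem: pieces}, $P\cong E(K')$.

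The torus $\tilde f(\partial E_0)$ is convex and parallel to $\partial P$. It has two dividing curves, each meeting $h$ once. Lemma~\ref{lem: collar} shows that $\tilde f(E_0)\cong P$. We obtain a contactomorphism $E(K)\to E(K')$ that takes $h$ to $\pm h$ and $\ell$ to $\pm\ell$.

This map preserves orientation, so the two signs agree. It therefore takes $\mu=2\ell-h$ to $\pm\mu$. By (H1), it extends over the standard neighborhoods to a contactomorphism of $S^3$ that takes $K$ onto $K'$.
\end{proof}

It remains to choose the knots. We need two classification results.

\begin{theorem}[Etnyre and Honda \cite{eh1}]\label{thm: torus}
Let $0<\rho<q$ be coprime integers. Legendrian representatives of the $(-(q+\rho),q)$ torus knot are determined by $\tb$ and $\rot$. There are exactly two with maximal $\tb$, and their rotation numbers are $\rho$ and $-\rho$. Every representative is obtained from one of these two by stabilization.
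\end{theorem}

\begin{theorem}[Etnyre and Honda {\cite[Theorem 3.4]{eh2}}]\label{thm: sum}
Two Legendrian connected sums of prime knots in $S^3$ are Legendrian isotopic if and only if their tuples of summands are related by a sequence of the following moves: shifting one stabilization from one entry to another, and permuting entries of the same knot type.
\end{theorem}

Fix $n\geq3$, let $N$ be as in Proposition~\ref{prop: cob}, and put
$$\rho=2N+1,\qquad m=N+1,\qquad q_j=j\rho+1\quad(1\leq j\leq n).$$
Let $T_j^\pm$ be the representatives of the $(-(q_j+\rho),q_j)$ torus knot with maximal $\tb$ and $\rot=\pm\rho$. These $n$ knot types are prime and distinct. For $1\leq i\leq n$ define
$$L_i=T_1^-\#\cdots\#T_{i-1}^-\#T_i^+\#T_{i+1}^-\#\cdots\#T_n^-,\qquad K_i=S^N(L_i\#F_{2m}).$$

\begin{proposition}\label{prop: knots}
With this notation, the following hold.
\begin{enumerate}
\item The Legendrian isotopy class of $S^{N+2m}L_i$ does not depend on $i$.
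\item For $i\neq j$, no contactomorphism of $S^3$ takes $K_i$ onto $K_j$, even if orientations and the coorientation are disregarded.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm: torus}, $S_-^\rho T_i^+=S_+^\rho T_i^-$. Hence
$$S_-^\rho L_i=S_+^\rho(T_1^-\#\cdots\#T_n^-)$$
for every $i$. Since $N+2m\geq\rho$, this gives (1).

For (2), define the \emph{deficit} of a Legendrian knot to be the maximal $\tb$ of its knot type minus its own $\tb$. Deficits are nonnegative, and the moves in Theorem~\ref{thm: sum} preserve their sum. So in every tuple of prime summands representing $K_i$, the deficits add up to $2N$.

In such a tuple, the entry of the $j$-th torus knot type is obtained from $T_j^+$ or $T_j^-$ by at most $2N<\rho$ stabilizations. Its rotation number is therefore nonzero. A shift changes this rotation number by at most one, so it preserves its sign. A permutation can only move the figure eight entries.

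By Theorem~\ref{thm: sum}, the vector $\sigma(K_i)\in\{+,-\}^n$ of these signs is an invariant of Legendrian isotopy. It has a plus sign in the $i$-th place and minus signs elsewhere.

A contactomorphism of $S^3$ that preserves the coorientation is contact isotopic to the identity \cite{el}. One that reverses the coorientation is the composition of such a map with complex conjugation. Complex conjugation preserves the knot type of each summand and negates its rotation number. Reversing the orientation of the knot has the same effect, because all the summands are invertible.

So a contactomorphism taking $K_i$ onto $K_j$ would give $\sigma(K_i)=\pm\sigma(K_j)$. Since $n\geq3$, this forces $i=j$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We may assume that $n\geq3$. The knots $K_1,\dots,K_n$ have the same knot type and the same $\tb$. So the contact manifolds $Y(K_i)$ can be written as $(Y,\xi_i)$ for a single oriented $3$-manifold $Y$. They are Stein fillable by Lemma~\ref{lem: stein}.

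By Proposition~\ref{prop: cob} and Proposition~\ref{prop: knots}(1),
$$Y(K_i)\preceq Y(S^{N+2m}L_i)\cong Y(S^{N+2m}L_j)\preceq Y(K_j)$$
for all $i$ and $j$. This proves (1). Statement (2) follows from Proposition~\ref{prop: rigid} and Proposition~\ref{prop: knots}(2).
\end{proof}

\begin{remark}\label{rem: limits}
The Seifert longitude of each summand $F_2$ is nontrivial in $\pi_1(Y)$, but it is nullhomotopic in our cobordisms. So they are not $h$-cobordisms. We do not know whether Theorem~\ref{thm: main} remains true for Liouville $h$-cobordisms, or for Stein homology cobordisms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ag} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Comm. Amer. Math. Soc. 2 (2022).

\bibitem{av} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).

\bibitem{bs} J. A. Baldwin and S. Sivek, \emph{Invariants of Legendrian and transverse knots in monopole knot homology}, J. Symplectic Geom. 16 (2018).

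\bibitem{col} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997).

\bibitem{cou} S. Courte, \emph{Contact manifolds with symplectomorphic symplectizations}, Geom. Topol. 18 (2014).

\bibitem{dr} G. Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, arXiv:2408.16614.

\bibitem{drg} G. Dimitroglou Rizell and R. Golovko, \emph{Instability of Legendrian knottedness, and non-regular Lagrangian concordances of knots}, arXiv:2409.00290.

\bibitem{dg} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001).

\bibitem{el} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem{em} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

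\bibitem{eh1} J. B. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001).

\bibitem{eh2} J. B. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).

\bibitem{fo} F. Forstneri\v{c}, \emph{Complex tangents of real surfaces in complex surfaces}, Duke Math. J. 67 (1992).

\bibitem{fmz} S. Friedl, F. Misev and R. Zentner, \emph{Rational homology ribbon cobordism is a partial order}, preprint, 2022.

\bibitem{gh} P. Ghiggini, \emph{Linear Legendrian curves in $T^3$}, Commun. Contemp. Math. 8 (2006).

\bibitem{go} R. E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem{ho1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{ho2} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002).

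\bibitem{hu} M. Huber, \emph{Ribbon cobordisms as a partial order}, preprint, 2022.

\bibitem{i1} N. Iida, \emph{The three-dimensional symplectization question for overtwisted contact structures}, arXiv:2608.24942.

\bibitem{i2} N. Iida, \emph{The three-dimensional symplectization question for small Seifert L-spaces and further classes}, arXiv:2609.29534.

\bibitem{js} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 21 (1979).

\bibitem{ka} Y. Kanda, \emph{The classification of tight contact structures on the $3$-torus}, Comm. Anal. Geom. 5 (1997).

\end{thebibliography}

\end{document}
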